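\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\C{\mathbb C}\def\R{\mathbb R}\def\N{\mathbb N}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\F{\mathbb F}\def\T{\mathbb T}
\def\cS{\mathcal S}\def\cC{\mathcal C}\def\cX{\mathcal X}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\bx{\bar x}\def\by{\bar y}\def\eps{\varepsilon}\def\ph{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\title[Walks in an orthant with interacting boundaries]{Walks in an orthant with interacting boundaries:\\ dimension three and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A walk with interacting boundaries collects a Boltzmann weight at each contact with a wall. In the quadrant, several such models have been solved, and Bonnet recently classified those of genus zero. We study the orthant $\N^d$ for every $d\ge3$, with nonsingular sets of small steps, arbitrary step weights and generic Boltzmann weights.

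We prove that the generating function is not D-algebraic unless the step polynomial is a product of Kreweras polynomials in disjoint sets of variables. It is D-finite if each factor has one or two variables. This classifies all the models except those with a Kreweras factor of dimension at least three. We also show that the generating function of four or more interacting friendly walkers is hypertranscendental in the length variable, whereas three walkers are exactly solvable. The proofs use monodromy in place of difference Galois theory.
\end{abstract}
\maketitle

\section*{Introduction}

The generating functions of quadrant walks with small steps have been sorted into algebraic, D-finite, D-algebraic and hypertranscendental ones \cite{BM,KR,DHRS,BBR}. The main tools are the kernel curve, a group acting on it, and the difference equations which they produce.

Statistical physics asks the same question for \emph{walks with interacting boundaries}, where each contact with a wall has a \emph{Boltzmann weight}. The subject began with polymers. Tabbara, Owczarek and Rechnitzer solved two friendly walkers near a sticky wall \cite{TOR14} and three friendly walkers in the bulk \cite{TOR16}, both of which are quadrant walks. Beaton, Owczarek and Rechnitzer \cite{BOR} then asked how far solvability survives the interaction, and expressed several series as ratios of D-finite functions. The two Kreweras models remain D-finite for all weights \cite{BOX}. For the five models of genus zero, Bonnet \cite{Bon} proved hypertranscendence outside explicit values of the weights.

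All these results concern the quadrant, while one more polymer leads to the octant. Without interaction, the reflection principle \cite{GZ} gives D-finite models in every dimension, among them any number of friendly walkers. Octant models have been explored systematically \cite{BBKM,BKY}, and some are known not to be D-finite \cite{DHW,BPRT}. With interaction, we know of no classification result in dimension three or more. The kernel now defines a hypersurface, the unknown boundary series have several variables, and no difference equation for a single unknown is available.

\subsection*{Contribution}
Let $S(x_1,\dots,x_d)=\sum_{v\in\cS}p_vx^v$, where $\cS\subset\{-1,0,1\}^d$ and $p_v>0$. The zero step is allowed. We call the model \emph{admissible} if it is nonsingular, meaning that $\cS$ lies in no closed linear half-space, and if some orthant walk from the origin reaches a point with positive coordinates. The Boltzmann weights $a_1,\dots,a_d$ are \emph{generic} if they are algebraically independent over $\F=\Q((p_v)_v)$. This amounts to keeping them as variables which count the contacts. A \emph{Kreweras polynomial of dimension $m$} is
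\[
 s_0+\frac{s_1}{x_1}+\dots+\frac{s_m}{x_m}+s_{m+1}x_1\cdots x_m,\qquad s_0\ge0,\quad s_1,\dots,s_{m+1}>0,
\]
or its image under the inversion of all the variables. For $m=1$ this is any nonsingular one-dimensional model.

\begin{theorem*}[Theorem~\ref{thm:main}]
Consider an admissible model in dimension $d\ge3$, with generic Boltzmann weights, and let $Q(x_1,\dots,x_d;t)$ be its generating function.
\begin{enumerate}
\item If $S$ is not a product of Kreweras polynomials in disjoint sets of variables, then $Q$ is \textbf{not D-algebraic}.
\item If $S$ is such a product, with factors of dimension $1$ or $2$, then $Q$ is \textbf{D-finite} and not algebraic.
\end{enumerate}
\end{theorem*}

We do not settle the products with a Kreweras factor of dimension at least $3$. For unweighted admissible octant models without zero step, up to permutation of the axes, the outcome is as follows. Nine models are D-finite, the three-dimensional Kreweras model and its reverse are left open, and none of the others is D-algebraic.

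Interaction thus destroys the solvability of every model covered by the reflection principle, apart from products of one-dimensional walks. For the basic physical models we also treat equal weights and the length variable alone.

\begin{theorem*}[Theorem~\ref{thm:friendly}]
Consider at least four friendly walkers, or the simple walk in $\N^d$ with $d\ge3$, with the same weight $a$ for all contacts. If $a$ is transcendental, or if $a<1$ is close enough to $1$, then $Q$ satisfies no polynomial differential equation in $t$.
\end{theorem*}

The proofs start from one observation. Two walls create a singularity, as in the quadrant. A third wall provides a mirror image of this singularity, at which the boundary series still converge. Comparing the monodromies at the two places gives more solutions than a differential equation can have.

Several ingredients come from earlier work. Continuation by reflections, and the norm~\eqref{eq:R}, extend constructions of Fayolle, Iasnogorodski and Malyshev \cite{FIM}. The rational limit in Lemma~\ref{lem:beta} appears in \cite{KR,EHR}. Orbit sums with interaction are used in \cite{TOR14,TOR16,BOR}. Higher variational equations are a classical test of non-integrability \cite{MRS}, and Lemma~\ref{lem:pole} is close in spirit to the theorem of Harris and Sibuya on reciprocals of D-finite functions \cite{HS}.

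\subsection*{Organization of the paper}
Section~\ref{sec:walks} evaluates the functional equation on the positive part of the kernel hypersurface. Section~\ref{sec:strategy} gives the criteria for hypertranscendence. Section~\ref{sec:turn} shows that the planar sections of a D-algebraic model belong to a short list. Section~\ref{sec:refl} removes most of that list, and Section~\ref{sec:class} assembles the remaining sections. Section~\ref{sec:concl} lists open questions.

\section{Orthant walks and analytic continuation}\label{sec:walks}

\subsection{Orthant walks with interacting boundaries}
All models are admissible from now on. Walks start at the origin and stay in $\N^d$. The weight of a walk is the product of the weights of its steps, times $a_k$ for each step which ends on the $k$-th coordinate hyperplane. The series $Q(x;t)$ counts weighted walks by endpoint and length.

For $I\subset\{1,\dots,d\}$, let $Q_I$ be the value of $Q$ at $x_i=0$, $i\in I$. Let $S_I$ be the sum of the terms $p_vx^v$ with $v_i=-1$ for all $i\in I$. Put
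\[
 K=1-tS,\qquad A_k=1-\frac1{a_k},\qquad u_k=tS_k,\qquad \gamma_I=\prod_{i\in I}A_i-tS_I .
\]
The sum $\sum_I(-1)^{|I|}(\prod_{i\in I}A_i)Q_I$ counts walks with their weight divided by the Boltzmann weight of the endpoint. By inclusion--exclusion on the last step, $t\sum_I(-1)^{|I|}S_IQ_I$ counts the nonempty walks in the same way. Hence
\begin{equation}\label{eq:func}
 KQ=\frac1{a_1\cdots a_d}+\sum_{I\ne\emptyset}(-1)^{|I|-1}\gamma_IQ_I .
\end{equation}
For $d=2$ this is the equation of \cite{BOR,Bon}.

As in \cite{Bon}, a function is \emph{D-algebraic} (resp.\ \emph{D-finite}) if it satisfies a nonzero polynomial (resp.\ linear) differential equation in each variable, with coefficients polynomial in all the variables. A function is D-algebraic exactly when its partial derivatives generate a field of finite transcendence degree (see \cite[\S6]{BBR}). This property is preserved by field operations, analytic continuation, and rational substitutions at points of analyticity.

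\subsection{The kernel hypersurface}
In the rest of this section $a_k\le1$ for all $k$, so that $A_k\le0$. We identify $\cX=(0,\infty)^d$ with the positive part of $\{K=0\}$ by setting $t=1/S(x)$. On $\cX$ we have $\gamma_k<0$.

In the coordinates $\theta_k=\log x_k$, the function $S$ has positive definite Hessian and grows superlinearly. Its gradient $\xi=(x_k\partial S/\partial x_k)_k$ is therefore a diffeomorphism $\cX\to\R^d$. Define the \emph{chamber} and its closed faces by
\[
 \cC=\{\xi_k>0\text{ for all }k\},\qquad \cC_I=\overline{\cC}\cap\{\xi_i=0\text{ for }i\in I\}.
\]
Let $\iota_k$ be the birational involution which preserves $S$ and changes only $x_k$. It acts analytically on $\cX$, changes the sign of $\xi_k$, and fixes $\{\xi_k=0\}$.

\begin{lemma}\label{lem:conv}
If $x\in\cX\setminus\cC_I$, then $Q_I$ converges absolutely near $(x,1/S(x))$. In particular $q_I(x)=Q_I(x;1/S(x))$ is analytic on $\cX\setminus\cC_I$.
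\end{lemma}
\begin{proof}
Either some $\xi_j$ is negative, or $\xi_i\ne0$ for some $i\in I$. In both cases there is $x'\in\cX$ with $S(x')<S(x)$ and $x'_j>x_j$ for all $j\notin I$. Now use $[t^n]Q(x';t)\le S(x')^n$.
\end{proof}

Let $\Phi$ be the right-hand side of \eqref{eq:func} at $t=1/S(x)$. It is analytic off the boundary of $\cC$. We write $M$ for its restriction to $\cC$, and for the analytic continuations of this restriction.

\begin{proposition}\label{prop:M}
The function $\Phi$ vanishes outside $\overline\cC$. On $\cC$ we have
\[
 M(x)=\lim_{n\to\infty}S(x)^{-n}[t^n]Q(x;t)>0 .
\]
The function $M$ continues across the interior of each facet $\cC_k$, and there
\begin{equation}\label{eq:refl}
 M\circ\iota_k=-\frac{\gamma_k\circ\iota_k}{\gamma_k}\,M .
\end{equation}
\end{proposition}
\begin{proof}
Outside $\overline\cC$ the series $Q$ converges and $K=0$, so $\Phi=0$.

For $x\in\cC$, consider the random walk with step probabilities $p_vx^v/S(x)$. Then $S^{-n}[t^n]Q$ is the expectation of the contact weight up to time $n$, on the event that the walk has stayed in the orthant. This sequence is nonincreasing, and its limit is $\lim_{t\uparrow1/S}KQ=M$. By admissibility, the walk can go arbitrarily far from all the walls. Its drift has positive coordinates, so with positive probability it never meets a wall afterwards. Thus $M>0$.

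Near an interior point of $\cC_k$, write $\Phi/\gamma_k=q_k+f$. The function $f$ is analytic there by Lemma~\ref{lem:conv}. On the outer side $q_k=-f$. Since $q_k\circ\iota_k=q_k$, on the inner side $M/\gamma_k=f-f\circ\iota_k$. This is analytic and odd under $\iota_k$.
\end{proof}

\subsection{Planar sections and two loops}\label{sec:loops}
Assume $d\ge3$. We single out two coordinates, numbered $1$ and $2$, and write $(x,y)=(x_1,x_2)$, $z=(x_3,\dots,x_d)$, $\bx=1/x$, $\by=1/y$. For fixed positive $z$, the \emph{section} $S(\cdot,\cdot,z)$ is a nonsingular quadrant model. Its minimum is attained at a unique point $c(z)$. The points $(c(z),z)$ form the submanifold $Z=\{\xi_1=\xi_2=0\}$, of codimension two.

The complement $\cX\setminus Z$ is fibred by the \emph{ovals} on which $b=(z,S)$ is constant. They are the orbits of the vector field $V=\xi_2\partial_{\theta_1}-\xi_1\partial_{\theta_2}$. Let $T(b)$ be the period. Let $\ph\in\R/\Z$ be the time divided by $T$, counted from the point where $\xi_1=0<\xi_2$. The arc $\{\xi_1,\xi_2>0\}$ is then $0<\ph<\beta(b)$, with $\beta$ analytic. The maps $\iota_1,\iota_2$ preserve $S$ and reverse $d\theta_1\wedge d\theta_2$, so they reverse $V$. Hence
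\[
 \iota_1:\ph\mapsto-\ph,\qquad \iota_2:\ph\mapsto2\beta-\ph .
\]
Let $G=\langle\iota_1,\iota_2\rangle$. When $G$ is finite, the \emph{orbit sum} of $f$ is $\cO(f)=\sum_{g\in G}\sgn(g)f\circ g$.

\begin{lemma}\label{lem:beta}
The group $G$ is finite if and only if $\beta$ is constant. If it is finite and the sections contain the four diagonal steps, then $|G|=4$.
\end{lemma}
\begin{proof}
The group is finite exactly when $\beta$ is a rational constant. Suppose that $\beta$ is constant, and fix $z$. Area in the $(\theta_1,\theta_2)$-plane is $T\,d\ph\,dS$. So $\beta$ is the proportion of the area of $\{S\le\lambda\}$ lying in $\{\xi_1,\xi_2>0\}$. Divide $\theta$ by $\log\lambda$ and let $\lambda\to\infty$. The first set tends to a rational polygon, and the second to a cone bounded by rational rays. Thus $\beta\in\Q$. With four diagonal steps the limits are $\{|\theta_1|+|\theta_2|\le1\}$ and the positive quadrant, so $\beta=1/4$.
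\end{proof}

Choose a point of $Z$ with $\xi_3,\dots,\xi_d>0$. Let $\cN$ be the union of the small ovals near it, so that $\xi_3,\dots,\xi_d>0$ on $\cN$. Then $\cN\cap\cC=\{0<\ph<\beta\}$. Repeated use of \eqref{eq:refl} continues $M$ to all $\ph\in\R$. Put
\[
 \Psi=\gamma_1q_1+\gamma_2q_2,\qquad H=\Phi-\Psi .
\]
If $Q$ is D-algebraic, so is $\Psi$. On $\cC$ we have $\Psi=M-H$.

Fix a base point $p\in\cN\cap\cC$. The first loop, $\alpha$, goes once around the oval of $p$. The second, $\alpha'$, follows a path in $\cC$ to an interior point of $\cC_3$, and the mirror image of this path to $\iota_3p$. It then follows $\iota_3(\alpha)$ and returns the same way. The mirrored part lies in $\{\xi_3<0\}$, so $\alpha'$ avoids $\cC_1\cup\cC_2$. Lemma~\ref{lem:conv} gives
\begin{equation}\label{eq:loops}
 H\text{ is unchanged along }\alpha,\qquad \Psi\text{ is unchanged along }\alpha' .
\end{equation}
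By \eqref{eq:refl} with $k=3$, the continuation of $M$ along $\iota_3(\alpha)$ mirrors its continuation along $\alpha$.

\section{Classification strategy}\label{sec:strategy}

The first lemma lets us choose convenient weights in each argument.

\begin{lemma}\label{lem:spec}
The weights $(a_k)$ for which $Q$ is D-algebraic form a countable union of algebraic sets defined over $\F$. So if $Q$ is D-algebraic for one generic choice, it is D-algebraic for all weights. The same holds for each $Q_I$, for a single derivation, for D-finiteness, and for algebraicity.
\end{lemma}
\begin{proof}
An equation with a prescribed finite set of monomials is a linear dependence between finitely many series with coefficients in $\F[a_1,\dots,a_d]$. It exists if and only if the maximal minors of the matrix of coefficients vanish.
\end{proof}

In the next lemmas, $\partial$ is the derivative in one of the variables. We will use repeatedly that all analytic continuations of a function satisfy the same differential equations.

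\begin{lemma}\label{lem:lattice}
Let $f,g,R$ be analytic germs with $g\ne0$ and $\partial R\ne0$. No nonzero polynomial differential equation in $\partial$ is satisfied by all the elements of $f+\Z[R]\,g$.
\end{lemma}
\begin{proof}
An equation of order $r$ would hold for $f+\sum_{j=0}^rn_jR^jg$ for all integers $n_j$, hence for all complex $n_j$. The Wronskian of the $R^jg$ is a nonzero multiple of $g^{r+1}(\partial R)^{r(r+1)/2}$. At a general point these solutions thus have arbitrary jets of order $r$, and the equation is zero.
\end{proof}

\begin{lemma}\label{lem:var}
Let $P$ be a nonzero differential polynomial in $\partial$, of minimal total degree, which vanishes at $f$. Suppose that it vanishes on an analytic family $f+\sum_{k\ge1}s^ky_k$. Then each $y_k$ is annihilated by a nonzero linear differential operator whose coefficients are polynomials in the variables and in $f,\partial f,\dots$
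\end{lemma}
\begin{proof}
By minimality, the linearization $L$ of $P$ at $f$ is nonzero. Expanding in $s$ gives $Ly_1=0$, and expresses $Ly_k$ as a differential polynomial in $f,y_1,\dots,y_{k-1}$. Solutions of linear equations over a differential field form a differential ring, so the claim follows by induction.
\end{proof}

The last criterion says that a pole cannot be moved in a way that depends on a logarithm which $f$ does not see.

\begin{lemma}\label{lem:pole}
Let $f,\eps$ be holomorphic, and $\Delta_0$ meromorphic, on a connected open set $U\subset\C^m$. Assume that $\eps=0\ne\partial\eps$ at some point of $U$, and put $\Delta=\Delta_0+\log\eps$. Suppose that, for some germ $\psi\ne0$ at a point of $U$ and all small $s$, the function
\[
 f+\frac{\psi}{\Delta+s}-\frac\psi\Delta
\]
satisfies every polynomial differential equation in $\partial$ that $f$ satisfies. Then $f$ satisfies no such nonzero equation.
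\end{lemma}
\begin{proof}
Otherwise Lemma~\ref{lem:var} gives nonzero operators $L_k$, with coefficients holomorphic on $U$, such that $L_k(\psi\Delta^{-k-1})=0$. Let $r$ be the order of $L_1$. The operators $L_1$ and $L_{r+1}\circ\Delta^{-r}$ have the common solution $\psi\Delta^{-2}$. So their greatest common right divisor has positive order. It is computed by Euclid's algorithm over the field generated by $\log\eps$ and the meromorphic functions on $U$. It therefore remains a common right divisor after continuation in $U$.

Restrict to a general small disc in the direction of $\partial$, centred at a simple zero of $\eps$. We obtain nonzero germs $y,\tilde y$ with
\[
 L_1y=0,\qquad L_{r+1}\tilde y=0,\qquad y=\Delta^r\tilde y .
\]
Continue them $n$ times around the centre. The results $y^{[n]}$ and $\tilde y^{[n]}$ are finite sums $\sum_\lambda\lambda^nP_\lambda(n)$, with $P_\lambda$ polynomial in $n$. For $y$ these polynomials have degree less than $r$. But $y^{[n]}=(\Delta+2\pi in)^r\tilde y^{[n]}$ contains one of degree at least $r$.
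\end{proof}

\section{Turning around two walls}\label{sec:turn}

We keep the notation of Section~\ref{sec:loops}.

\subsection{Infinite group}

\begin{proposition}\label{prop:inf}
If $G$ is infinite, then $Q$ is not D-algebraic for $a_1=\dots=a_d=1$.
\end{proposition}
\begin{proof}
Here $x_k\gamma_k$ is invariant under $\iota_k$. So $m=x_1x_2x_3M$ is odd under $\iota_1,\iota_2,\iota_3$. By Lemma~\ref{lem:beta}, $\omega=1/(2\beta)$ is not constant. Over $\cN$ we can write $m=\mu(\omega\ph,b)$, where $\mu\ne0$ is odd and $1$-periodic in its first argument. Put $h=x_1x_2x_3H$ and $f=x_1x_2x_3\Psi=m-h$. Suppose that $f$ is D-algebraic.

\emph{A family of solutions.} Let $P$ be a differential equation of $f$ in one variable. Fix a point of $\cN\cap\cC$ where $\omega$ has an irrational value $\omega_0$. Let $E(s,s')$ be the value at this point of $P$ applied to
\[
 \mu\big(\omega\ph+s+s'(\omega-\omega_0),\,b\big)-h .
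\]
Then $E$ is a polynomial in $s'$, with coefficients continuous and $1$-periodic in $s$. Continuation along $\alpha^n$ gives $E(n\omega_0,n)=0$ for all $n$. The leading coefficient thus tends to $0$ along the sequence $n\omega_0$, which is dense modulo $1$. Hence $E=0$. Such points are dense, so $\mu(\omega\ph+s,b)-h$ solves $P$ for all real $s$.

\emph{Finite-dimensional monodromy.} The derivative of this family at $s=0$ is $(T/\omega)\,Vm$. By Lemma~\ref{lem:var} it satisfies a linear equation in each variable, with coefficients that are differential polynomials in $f$. Such a system has a finite-dimensional space of solutions. Perturb $\alpha'$ so that it avoids $Z$, and continue the system to $\iota_3p$. Its coefficients and the factor $T/\omega$ are unchanged along $\iota_3(\alpha)$. If $\delta$ denotes continuation along this loop, there is thus a nonzero $F\in\C[\delta]$ such that $m'=F(\delta)m$ satisfies $Vm'=0$.

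\emph{The function $m'$ is single-valued.} Take $v\in Z$ at the centre of ovals of $\cN$, and put $v'=\iota_3v$. Let $\Sigma$ be the surface through $v'$ on which $S,x_4,\dots,x_d$ are constant. The field $V$ is tangent to $\Sigma$, and $\delta$ is continuation around $v'$ in $\Sigma$. If $v'\in Z$, the nearby orbits of $V$ are loops around $v'$, so $\delta m'=m'$ on $\Sigma$. Otherwise $V(v')\ne0$. In a flow box, $m'$ is then locally an analytic function of the transverse coordinate alone. Its values on a transversal which misses $v'$ determine all its branches, so again $\delta m'=m'$. These surfaces fill an open set.

Reflecting by $\iota_3$, we get $(\alpha-1)F(\alpha)m=0$. Choose $k\ne0$ such that the $k$-th Fourier coefficient of $\mu$ is nonzero. Then $e^{2\pi ik\omega}$ is a root of a fixed nonzero polynomial. So $\omega$ is constant, a contradiction.
\end{proof}

\subsection{Finite group}

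\begin{proposition}\label{prop:norm}
Assume that $G$ is finite and that $Q$ is D-algebraic for all weights. Then, for $k=1,2$, there is $r_k\in G$ with $\sgn r_k=-1$ and $u_k\circ r_k=u_k$.
\end{proposition}
\begin{proof}
Take all $a_k\le1$. Let $|G|=2n$, so that $n'=2n\beta$ is an integer. Applying \eqref{eq:refl} $2n$ times shows that the loop $\alpha^{n'}$ multiplies $M$ by the positive rational function
\begin{equation}\label{eq:R}
 R=\prod_{g\in G}\Big(\frac{A_2-u_2\circ g}{A_1-u_1\circ g}\Big)^{\sgn g}.
\end{equation}
The loop $\alpha'^{\,n'}$ multiplies $M$ by $R'=R\circ\iota_3$. By \eqref{eq:loops}, these loops act on the functions $\Psi+fM$, with $f$ rational, through
\[
 f\mapsto R(f+1)-1\qquad\text{and}\qquad f\mapsto R'f .
\]
Their commutator is the translation by $-(R-1)(R'-1)$. Conjugation by the first map multiplies a translation by $R$. So every element of $\Psi+\Z[R](R-1)(R'-1)M$ is a continuation of $\Psi$. By Lemma~\ref{lem:lattice}, $R$ is constant. Since $R\circ\iota_1=1/R$, we have $R=1$.

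This holds for all $A_1,A_2\le0$, hence identically in $A_1,A_2$. The factor $A_k-u_k$ of \eqref{eq:R} must therefore cancel against a factor $A_k-u_k\circ g$ with $g$ odd.
\end{proof}

\subsection{The possible sections}
We give names to the following planar models, up to rescaling and exchanging $x$ and $y$. All coefficients are nonnegative.
\[
\begin{array}{ll}
\text{symmetric}& s_0+s_1(x+\bx)+s_2(y+\by)+s_3(x+\bx)(y+\by)\\
\text{tandem}& s_0+s_1(x+\bx y+\by)\\
\text{Gouyou-Beauchamps}& s_0+s_1(x+\bx+\bx y+x\by)\\
\text{Gessel}& s_0+s_1(x+\bx+xy+\bx\by)\\
\text{Kreweras}& s_0+s_1(\bx+\by+xy)\\
\text{reverse Kreweras}& s_0+s_1(x+y+\bx\by)\\
\text{hexagonal}& s_0+s_1\sum_iw_i+s_2\sum_i w_i^{-1},\quad s_1s_2\ne0
\end{array}
\]
In the last line $(w_1,w_2,w_3)$ is $(x,\bx y,\by)$ or $(x,\bx\by,y)$. Each of these polynomials has its minimum at $(1,1)$. So the rescaling of a section is by $c(z)$, and its coefficients are analytic in $z$.

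We use the known list of weighted quadrant models with a finite group. Those with a group of order at most $8$ are listed in \cite{KY}. The only others are three models of order $10$ and their rescalings, and they have three diagonal steps \cite[Theorem~1 and the lines after it]{EHR}; see also \cite{DR}. We need only this consequence: \emph{a nonsingular model with a finite group, whose diagonal steps all lie on one line, is of one of the seven types above.}

\begin{proposition}\label{prop:list}
If $Q$ is D-algebraic for all weights, then the sections are of one of the first six types.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:inf}, $G$ is finite. Fix $z$ and write $S=C_{-1}(x)\by+C_0(x)+C_1(x)y$. For general $t$ the curve $K=0$ is irreducible \cite{DHRS2}. Its function field is generated by $x$ and $u_2=tC_{-1}(x)\by$, and
\[
 u_2^2-(1-tC_0(x))\,u_2+t^2C_{-1}(x)C_1(x)=0 .
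\]
The degree of the function $u_2$ on the curve is the difference between the extreme exponents of $x$ in this equation. The top exponent is $2$ if both steps $(1,\pm1)$ occur. Otherwise it is $1$, since the model is nonsingular. The bottom exponent behaves likewise. By Proposition~\ref{prop:norm}, $u_2$ is invariant under a nontrivial involution of the curve, so its degree is even. Hence the steps $(1,\pm1)$ both occur if and only if the steps $(-1,\pm1)$ both occur. The same argument applies to $u_1$. So either all four diagonal steps occur, or those which occur lie on one line.

In the first case $|G|=4$ by Lemma~\ref{lem:beta}. As $\iota_2$ does not fix $u_2$, the involution $\iota_1$ does. Thus $C_{-1}(x)=C_{-1}(x\circ\iota_1)$, which makes $x\cdot(x\circ\iota_1)$ constant. Similarly $y\cdot(y\circ\iota_2)$ is constant, and the section is symmetric.

In the second case we only have to exclude the hexagonal type. There $G$ permutes the $w_i$, and no transposition fixes $u_1=t(s_1w_2+s_2/w_1)$.
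\end{proof}

The type is determined by the support of the section, so it does not depend on $z$.

\section{Reflectable sections}\label{sec:refl}

We now treat the sections to which the reflection principle applies when there is no interaction. A symmetric section factors into a function of $x$ times a function of $y$ exactly when $s_1s_2=s_0s_3$. For later use we also consider the \emph{friendly} sections $s_1(1+\kappa x)(1+\kappa\bx y)(1+\kappa\by)$, with $\kappa>0$.

\begin{proposition}\label{prop:refl}
Suppose that the sections are tandem, Gouyou-Beauchamps or friendly, or that they are symmetric and do not all factor. Let $a_1,a_2<1$ be close enough to $1$, with $a_1=a_2$ in the friendly case, and let $a_3,\dots,a_d\le1$. Then $e=Q_{12}(z;t)$ is D-algebraic in none of the variables $t,x_3,\dots,x_d$.
\end{proposition}

The proof takes up this section. We rescale $(x,y)$ by $c(z)$ and put
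\[
 \eps(z,t)=1-tS(c(z),z),
\]
the value of $K$ at $(1,1)$. The group $G$ now acts by monomial maps and preserves the torus $\T=\{|x|=|y|=1\}$. In the $(\theta_1,\theta_2)$-plane it is a reflection group, with fundamental domain $\{\xi_1,\xi_2>0\}$. The orbit sum $\cO(xy)=\pm\cO(\bx\by)$ is a Weyl denominator. It vanishes simply on the mirrors and nowhere else in this plane.

Choose $x^0\in\cX$ with $\xi_1=\xi_2=\xi_3=0$ and $\xi_k>0$ for $k\ge4$. Let $B$ be a small complex ball in the variables $(z,t)$, centred at $(z^0,1/S(x^0))$. The function $S(c(z),z)$ is strictly convex in $\log z$, with gradient $(\xi_3,\dots,\xi_d)$. So $B$ contains real segments in the $x_3$ direction along which $\eps>0$, with a simple zero of $\eps$ at each end. Fix one of them. Call \emph{inner} the end where $\xi_3<0$, and \emph{outer} the end where $\xi_3>0$. In the symmetric case we choose it with $s_1s_2\ne s_0s_3$ at the outer end.

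The series $e$ converges absolutely where $\eps>0$. Since $x_3$ is smallest at the inner end, $e$ is holomorphic there too. We determine its form at the outer end.

\subsection{An orbit sum}
Write \eqref{eq:func} as
\begin{equation}\label{eq:theta}
 KQ=\gamma_1Q_1+\gamma_2Q_2-\gamma_{12}\,e+\Theta .
\end{equation}
By Lemma~\ref{lem:conv}, $\Theta$ is holomorphic for $(x,y)$ near $\T$ and $(z,t)$ near the outer end.

Define Laurent polynomials $U_1,U_2$ and $h=(1-A_1U_1)(1-A_2U_2)h_0$ by the table below, in which $\nu=s_3(1-ts_0)+ts_1s_2$.
{\small
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|c|c|c}
 &U_1&U_2&h_0\\ \hline
\text{symmetric}&x(s_2+s_3(x+\bx))/\nu&y(s_1+s_3(y+\by))/\nu&1\\
\text{tandem}&x\by/(ts_1)&y/(ts_1)&1-A_1U_2\\
\text{Gouyou-B.}&(1+x^2\by)/(1-ts_0)&\bx y/(ts_1)&\big(1-A_1\frac{1+y}{1-ts_0}\big)\big(1-A_2\frac{x}{ts_1}\big)\\
\text{friendly}&(1+\kappa x)(1+x\by/\kappa)&(1+\kappa\bx y)(1+y/\kappa)&1-A_1(1+\kappa x)(1+y/\kappa)
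\end{array}
\]}%
The involutions are $(\bx,y)$ and $(x,\by)$ in the first line. They are $(\bx y,y)$ and $(x,x\by)$ in the second and fourth, and $(\bx y,y)$ and $(x,x^2\by)$ in the third. Substitution gives three properties.
\begin{enumerate}
\item We have $u_kU_k=1-m_kK$, with $m_k$ free of $x,y$. Line by line, $(m_1,m_2)$ is $(s_3/\nu,s_3/\nu)$, $(0,0)$, $(1/(1-ts_0),0)$ and $(1,1)$.
\item The quotient $h/(1-A_kU_k)$ is invariant under $\iota_k$.
\item Give $x,y$ the degrees $2,3$ in the third line and $1,1$ in the others. Then all monomials of $h$ have nonnegative degree, and $xy$ is the only monomial of top degree in its orbit.
\end{enumerate}
We take $A_1,A_2$ so small that $1/h$ expands as an absolutely convergent geometric series near $\T$.

By (1), $\gamma_k=-(1-A_kU_k)u_k+A_km_kK$. Put $\tilde Q=Q-A_1m_1Q_1-A_2m_2Q_2$. The product $xyu_kQ_k$ does not involve $x_k$. Multiply \eqref{eq:theta} by $xy/h$ and take the orbit sum. By (2), the terms in $u_kQ_k$ disappear:
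\[
 K\,\cO(xy\tilde Q/h)=\cO(xy\Theta/h)-e\,\Gamma,\qquad\text{where }\Gamma=\cO(xy\gamma_{12}/h).
\]
For real parameters with $\eps>0$, the series converge on $\T$ and $K$ has no zero there. Let $J(f)$ be the mean of $\bx\by f/K$ over $\T$. By (3), the coefficient of $xy$ in $\cO(xy\tilde Q/h)$ is $\nu_0e$. Here $\nu_0$ is $1-A_1m_1-A_2m_2$ times the mean of $1/h$, which is holomorphic on $B$. Therefore
\begin{equation}\label{eq:ratio}
 \big(\nu_0+J(\Gamma)\big)\,e=J\big(\cO(xy\Theta/h)\big).
\end{equation}

\subsection{The logarithmic terms}
Let $f$ be one of the two orbit sums in \eqref{eq:ratio}. Since $f$ is anti-invariant, we may replace $\bx\by$ by $\cO(\bx\by)/|G|$ in $J(f)$. Near a real zero of $\eps$ at which $f$ is holomorphic,
\begin{equation}\label{eq:PL}
 J(f)=j_0(f)+j_1(f)\log\eps,\qquad j_1(f)=C\,T\int_0^1f\,\cO(xy)\,d\ph .
\end{equation}
Here $j_0,j_1$ are holomorphic and $C\ne0$ is a constant. The second formula holds for small real $\eps>0$, with the integral taken on the oval $K=0$.

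This is the Picard--Lefschetz formula for a simple pinch \cite{Pham}, and we recall why it applies. When $\eps=0$, the kernel vanishes on $\T$ only where all the monomials of the section equal $1$. With one exception, this happens only at $(1,1)$. The Morse lemma gives coordinates there with $K=\eps+v_1^2+v_2^2$. On $\T$ the real part of $v_1^2+v_2^2$ is at least a constant times $|v|^2$. So $\T$ can be locally deformed to the real $v$-plane while avoiding $K=0$. Up to a holomorphic term, the integral becomes $\pi\int_0^rF(\sigma)\,d\sigma/(\eps+\sigma)$, where $F(\sigma)$ is the mean of the numerator on the circle $v_1^2+v_2^2=\sigma$. The function $F$ is holomorphic, so the singular part is $-\pi F(-\eps)\log\eps$. The circle $\sigma=-\eps$ is the oval. The exception is the symmetric case with $s_1=s_2=0$. There the integrand is invariant under $(x,y)\mapsto(-x,-y)$, and the point $(-1,-1)$ doubles $C$.

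After shrinking $B$, we thus have
\[
 \nu_0+J(\Gamma)=D_0+D_1\log\eps,\qquad J\big(\cO(xy\Theta/h)\big)=E_0+E_1\log\eps .
\]
The functions $D_0,D_1$ are holomorphic on \emph{all} of $B$. The functions $E_0,E_1$ are holomorphic near the outer end.

\begin{lemma}\label{lem:nonzero}
Neither $D_1$ nor $E_1-eD_1$ is identically zero.
\end{lemma}
\begin{proof}
Take real parameters near the outer end, with $\eps>0$ small. Outside the symmetric case, $\gamma_{12}=A_1A_2$. The quotient $\Gamma/\cO(xy)$ is holomorphic near $(1,1)$ and equals $A_1A_2(1+O(|A_1|+|A_2|))$. In the symmetric case $xy\gamma_{12}=A_1A_2xy-ts_3$, and on $K=0$ one computes
\[
 \frac{\Gamma}{\cO(xy)}=\frac{A_1A_2\,t\,(s_1s_2-s_0s_3)}{\nu\,h(x,y)\,h(\bx,\by)} .
\]
In all cases $\Gamma\,\cO(xy)$ has constant sign on the oval, and $D_1\ne0$ by \eqref{eq:PL}.

Next, $E_1-eD_1$ is given by the integral in \eqref{eq:PL} for $\Omega=\cO(xy(\Theta-\gamma_{12}e)/h)$. On the oval, properties (1) and (2) give $\Omega=\cO(xy\Phi/h)$. A general orbit has exactly one point in $\cC$, and $\Phi$ vanishes at the others. So $\Omega=xyM/h>0$ on the arc in $\cC$, by Proposition~\ref{prop:M}. The invariant function $\Omega\,\cO(xy)$ therefore has constant sign, and its integral is nonzero.
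\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:refl}]
Near the outer end, \eqref{eq:ratio} reads
\[
 e=\frac{E_1}{D_1}+\frac\psi\Delta,\qquad \Delta=\frac{D_0}{D_1}+\log\eps,\qquad \psi=\frac{E_0D_1-E_1D_0}{D_1^2},
\]
and $\psi\ne0$ by Lemma~\ref{lem:nonzero}. The function $\log\eps$ is transcendental over the meromorphic germs at the outer end. So any differential equation for $e$ remains true when $\log\eps$ is replaced by $\log\eps+s$.

Let $U\subset B$ be a thin neighbourhood of the segment with its outer end removed. Then $e$ is holomorphic on $U$. At the inner end, $\eps$ vanishes and none of its first partial derivatives does. Lemma~\ref{lem:pole} applies to each variable.
\end{proof}

\section{Classification}\label{sec:class}

\subsection{From sections to factors}

\begin{lemma}\label{lem:factor}
Suppose that, for each pair of coordinates, the sections either all factor or are of Kreweras, reverse Kreweras or Gessel type. Then $S$ is a product of Kreweras polynomials and planar Gessel polynomials, in disjoint sets of variables.
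\end{lemma}
\begin{proof}
Let $\cS_i^\pm$ be the nonempty set of steps with $v_i=\pm1$. Write $i\sim j$ when the sections in $(x_i,x_j)$ do not factor. In that case $\cS_i^+\cap\cS_j^-$ and $\cS_i^-\cap\cS_j^+$ are empty, whereas both are nonempty for a pair which factors. The three types give:
\begin{itemize}
\item Kreweras: $\cS_i^+=\cS_j^+$ and $\cS_i^-\cap\cS_j^-=\emptyset$;
\item reverse Kreweras: $\cS_i^-=\cS_j^-$ and $\cS_i^+\cap\cS_j^+=\emptyset$;
\item Gessel: up to exchange, $\cS_j^\pm\subsetneq\cS_i^\pm$ for both signs. We then say that $i$ \emph{dominates} $j$.
\end{itemize}

\emph{The relation is transitive.} Let $i\sim j\sim k$, and suppose that $(i,k)$ factors. An inclusion $\cS_i^\pm\subset\cS_j^\pm$ would make $\cS_j^\pm$ meet $\cS_k^\mp$. So $i$ dominates $j$, and likewise $k$ does. Write $S=\sum m_{rs}x_i^rx_k^s$. The matrix $(m_{rs})$ has rank one, and its four corners are nonzero. Exactly two entries involve $x_j$: the entry $m_{1,1}$ contains $x_j$, and $m_{-1,-1}$ contains $1/x_j$. The vanishing of the $2\times2$ minors forces these two to be monomials in $x_j$, and the middle row and column to vanish. Then $2v_j=v_i+v_k$ for all steps, which contradicts nonsingularity.

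The coordinates thus split into classes. For $i,k$ in different classes, $\partial_i\partial_k\log S=0$. So $S$ is a product with one factor per class. Up to a constant, each factor is obtained by setting the other variables to $1$.

\emph{A class with a domination has two elements.} Let $i$ dominate $j$, with $|\cS_i^+|$ maximal in the class, and let $k$ be a third element. If $(i,k)$ were of Kreweras or reverse Kreweras type, then $(j,k)$ would fit no type. So $i$ dominates $k$. Exchanging $j$ and $k$ if needed, assume that $k$ does not dominate $j$. Write $S=\sum m_{rs}x_i^rx_j^s$. The Gessel type requires
\[
 m_{1,0}\,m_{-1,0}=m_{1,1}\,m_{-1,-1}.
\]
If $j$ dominates $k$, only the right-hand side depends on $x_k$. If $(j,k)$ is of Kreweras type, the right-hand side is proportional to $x_k$, while the left-hand side contains $1/x_k$. The reverse type is symmetric. All cases are impossible.

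\emph{The other classes.} If $(i,j)$ is of Kreweras type and $(j,k)$ of reverse type, then $(i,k)$ fits no type. So all pairs in the class have the same type. Up to a global sign, the nonzero steps of the factor are then $(1,\dots,1)$ and the opposites of the basis vectors.
\end{proof}

\subsection{One particular case: a Gessel factor}
Let $S_G=s_0+s_1(x+\bx+xy+\bx\by)$, normalized by $s_0+4s_1=1$. Let $g_n(x,y)$ count its quadrant walks of length $n$ with weights $a_1,a_2$, and put $g(t)=\sum_ng_n(0,0)t^n$.

\begin{lemma}\label{lem:gessel}
For $a_1=1/(1-2s_1)$ and $a_2=1/(1-s_1)$, the series $g$ is not D-finite.
\end{lemma}
\begin{proof}
Consider the Markov chain on $\N^2$ which chooses among the allowed steps in proportion to their weights. The allowed steps have total weight $1/a_1$ on the line $x=0$, and $1/a_2$ on the rest of the line $y=0$. The weight of an excursion is therefore its probability, times $a_2$ for each return to the origin. If $W(t)$ is the generating function of the return probabilities, a decomposition at returns gives
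\[
 g=\frac1{1-a_2+a_2/W}.
\]
The chain is reversible, and its graph is roughly isometric to the usual quadrant. So it is recurrent and its return probabilities are $O(1/n)$ \cite[\S\S3, 4, 14]{Woe}. Let $t\to1$ in a small sector around $[0,1)$, and put $\eta=1-t$. Then $|W|=O(|\log\eta|)$. Also $W=\int_{-1}^1(1-t\lambda)^{-1}d\mu(\lambda)$ for a probability measure $\mu$, so $\operatorname{Re}W\to\infty$ by recurrence and Fatou's lemma. Hence $g-1/(1-a_2)$ tends to $0$, with modulus at least a constant times $1/|\log\eta|$.

By the local theory of linear differential equations (see \cite{FGS}), a nonzero D-finite function has, on a general ray, the form
\[
 e^{P}\eta^\lambda\Big(\sum_jc_j\eta^{i\tau_j}\log^{k_j}\eta+o(1)\Big).
\]
Here $P$ is a polynomial in a root of $1/\eta$, the numbers $\lambda,\tau_j$ are real, $k_j\in\N$, and the sum is finite and nonzero. That sum does not tend to $0$. If such a function tends to $0$, it thus does so at least as fast as a power of $\eta$. So $g$ is not D-finite.
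\end{proof}

\begin{proposition}\label{prop:gessel}
If $d\ge3$ and $S=S_G(x,y)S'(z)$, then $Q$ is not D-algebraic for generic weights.
\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma~\ref{lem:spec} we may take $a_1,a_2<1$ generic and $a_k=1$ for $k\ge3$. We have $Q=\sum_ng_n(x,y)g'_n(z)t^n$, where $g'_n$ counts the walks of $S'$. We will show that $g$ is D-finite. By Lemma~\ref{lem:spec}, this contradicts Lemma~\ref{lem:gessel}.

Put $w_1=x$, $w_2=\bx\by$ and $\tau=1/S_G$. Then $\iota_1$ exchanges $w_1$ and $w_2$, while $\iota_2$ inverts $w_2$. On $\cX$ we have $u_1=\tau(w_1^{-1}+w_2)$, $u_2=\tau w_2$ and $\gamma_{12}=A_1A_2-u_2$. Set
\[
 \rho=\frac1{\gamma_1\,(\gamma_1\circ\iota_2)\,\gamma_2\,(\gamma_2\circ\iota_1)} .
\]
Then $\rho\gamma_k$ is invariant under $\iota_k$. View $\cO(\rho\gamma_{12})$ as a rational function of $A_1,A_2$. Only the term of the identity has poles on both $A_1=u_1$ and $A_2=u_2$, and there $\gamma_{12}=u_2(u_1-1)\ne0$. Hence $\cO(\rho\gamma_{12})\ne0$.

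On $\cN$, the functions $f_k=\rho\gamma_kq_k$ are analytic for $0<\ph<1$ and $\beta<\ph<1+\beta$ respectively. They satisfy
\[
 f_1(1-\ph)=f_1(\ph),\qquad f_2(1+2\beta-\ph)=f_2(\ph),\qquad f_1+f_2+\rho H=0\quad(\beta<\ph<1).
\]
These relations continue $f_1,f_2$ to all real $\ph$, and give
\[
 f_1(\ph+2\beta)=f_1(\ph)+(\rho H)(-\ph)-(\rho H)(\ph+2\beta).
\]
Iterating four times, a power of $\alpha$ changes $f_1$ into $f_1-\Omega$, where $\Omega=\cO(\rho H)=\cO(\rho\Phi)$ is single-valued. So $f_1+s\Omega$ satisfies the equations of $f_1$ for all integers $s$, hence for all $s$.

By Proposition~\ref{prop:M}, on $\cN$ the function $\Phi$ is a positive function of $z$ times the function $\Phi$ of the model $S_G$. Thus $\Omega$ is a positive function of $z$ times
\[
 \Omega_G(x,y)=\frac{\cO(\rho)}{a_1a_2}-\cO(\rho\gamma_{12})\,g(\tau).
\]
Lemma~\ref{lem:var} gives a nontrivial relation $\sum_jP_j\,\partial_x^j\Omega_G=0$, where the $P_j$ are differential polynomials in
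\[
 f_1=\rho\gamma_1\sum_n g_n(0,y)\,\tau^n\,g'_n(z)\,S'(z)^{-n}.
\]
Keep $(x,y)$ in the chamber of $S_G$. By Lemma~\ref{lem:conv}, the relation extends to all positive $z$. Put $z=\lambda z^0$, with $z^0$ chosen so that it stays nontrivial. Some step of $S'$ has negative coordinate sum, so $1/S'(\lambda z^0)$ vanishes at $\lambda=0$. Hence $f_1$ and the $P_j$ are convergent series in $\lambda$ with coefficients in $\C(x,y)$. Extracting a coefficient shows that $\Omega_G$, and therefore $g(1/S_G(x,y))$, is D-finite in $x$. For a fixed general $y$, the variable $x$ is algebraic in $\tau$. So $g$ is D-finite.
\end{proof}

\subsection{Full classification}

\begin{theorem}\label{thm:main}
Consider an admissible model in dimension $d\ge3$, with generic Boltzmann weights.
\begin{enumerate}
\item If $S$ is not a product of Kreweras polynomials in disjoint sets of variables, then $Q$ is \textbf{not D-algebraic}.
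\item If $S$ is such a product, with factors of dimension $1$ or $2$, then $Q$ is \textbf{D-finite} and not algebraic.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Suppose that $Q$ is D-algebraic. By Lemma~\ref{lem:spec}, it is so for all weights. Apply Propositions~\ref{prop:list} and~\ref{prop:refl} to each pair of coordinates. They show that the hypothesis of Lemma~\ref{lem:factor} holds. Proposition~\ref{prop:gessel} then rules out the Gessel factors.

(2) The series $Q$ is the Hadamard product in $t$ of the series of the factors. By \cite{Lip}, it suffices that each of them be D-finite. One-dimensional factors give algebraic series.

For planar factors without zero step, we use \cite{BOX}, where the two axes and the origin have independent weights. The reverse Kreweras series is algebraic for all weights, hence algebraic with the weights as variables. A zero step replaces each site weight $a$ by $a/(1-ts_0a)$, and adds a rational prefactor. So the reverse series remains algebraic.

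For $S=s_0+\bx+\by+xy$ we recall the kernel argument of \cite{Bou,BOX}, so as to include the zero step. By time reversal, $c_0=1/(a_1a_2)-A_1A_2Q(0,0)$ is algebraic. Treat $b_k=A_k/t$ as formal variables, and put $r=xy/((1-b_1x)(1-b_2y))$ and $Y=rQ/c_0$. Equation~\eqref{eq:func} takes the form
\[
 KY=r-F_1(x)-F_2(y).
\]
Split it into its symmetric and antisymmetric parts, and evaluate these at $(x,y)$, $(\bx\by,x)$ and $(y,\bx\by)$. For the antisymmetric part, the sum of the three equations contains no $F_k$. It gives this part of $Y$ as the positive part of a rational series. For the symmetric part, take the signs $+,+,-$ and extract the constant term in $y$. This expresses $(F_1+F_2)(x)/\sqrt{\delta(x)}$ as an algebraic series plus a series in $\bx$, where $\delta$ is the discriminant of $K$ in $y$. The canonical factorization $\delta=\delta_0\delta_+(x)\delta_-(\bx)$ and a positive part then determine $F_1+F_2$. These operations preserve D-finiteness in all the variables. So $Y$ and $Q$ are D-finite.

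Finally, if $Q$ were algebraic, it would be so for $a_1=\dots=a_d=1$. There are at least two factors. Set the variables of two of them to $0$, and place the other variables in their chambers. Excursions have exponent $-3/2$ in dimension one, and $-5/2$ for the planar Kreweras models \cite{Bou}. By Proposition~\ref{prop:M}, the nonzero coefficients of the resulting series are asymptotic to $C\mu^nn^{-k}$ with $k\in\{3,4,5\}$. No algebraic series behaves in this way \cite{Fla}.
\end{proof}

The nine octant models of the introduction are the unweighted products in (2) which have no constant term. Three of them have three factors, and six have two.

Consider now $d+1$ \emph{friendly walkers}. They start together, take simultaneous steps $\pm1$, and may meet but not cross. A weight $a$ is collected at each time and for each pair of neighbours in contact. The half-distances between neighbours form an admissible walk in $\N^d$, with
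\[
 S=\prod_{i=1}^{d+1}\Big(1+\frac{x_i}{x_{i-1}}\Big),\qquad x_0=x_{d+1}=1 .
\]

\begin{theorem}\label{thm:friendly}
Let $d\ge3$ and $a_1=\dots=a_d=a$. Consider $d+1$ friendly walkers, or the simple walk $S=\sum_k(x_k+1/x_k)$. If $a$ is transcendental, or if $a<1$ is close enough to $1$, then $Q$ is not D-algebraic in $t$.
\end{theorem}
\begin{proof}
In the first case, the rescaling $x_1=\kappa x$, $x_2=\kappa^2y$, with $\kappa^3=x_3$, gives friendly sections. In the second case the sections are symmetric, with $s_1=s_2=1$ and $s_3=0$. For $a<1$ close to $1$, Proposition~\ref{prop:refl} shows that $Q_{12}$, and hence $Q$, is not D-algebraic in $t$. By Lemma~\ref{lem:spec}, the exceptional values of $a$ are then roots of nonzero polynomials over $\Q$.
\end{proof}

\section{Conclusion and comments}\label{sec:concl}

In the quadrant, interaction often turns a D-finite series into a ratio of D-finite series \cite{BOR}. Equation~\eqref{eq:ratio} shows such a denominator in higher dimension too. It is branched at two values of $x_3$, while the generating function is singular at only one of them, and this excludes a differential equation.

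\subsection{Kreweras factors of higher dimension}
All planar sections of these models are of Kreweras or reverse Kreweras type, or factor. Our obstructions come from pairs of walls and do not detect them. By Lemma~\ref{lem:spec}, non-D-algebraicity for generic weights would follow from non-D-algebraicity for any single choice of weights.

\subsection{Special weights and single variables}
In case (1) of Theorem~\ref{thm:main}, the weights for which $Q$ is D-algebraic lie in a countable union of proper algebraic sets. This set may be nonempty, as the reflection principle shows. We have not determined it, as \cite{Bon} does in genus zero. Also, case (1) asserts that $Q$ fails to be D-algebraic in at least one variable. We identify such variables only in the setting of Proposition~\ref{prop:refl}.

\subsection{Singular models}
Nonsingularity is what makes the ovals compact. The higher-dimensional analogues of the models of \cite{Bon}, whose steps lie in a half-space, need a different argument.

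\end{document}
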